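# Sharp exponents for the dimension growth of iterated wreath products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B_0=\mathbb Z$ and $B_{k+1}=B_k\wr\mathbb Z$. Dranishnikov and Sapir proved that the dimension growth of $B_k$ is at most $\lambda^k$, and deduced that solvable subgroups of Thompson's group $F$ have polynomial dimension growth. We show that the dimension growth of $B_k$ is $\lambda^{2-2^{1-k}+o(1)}$. Consequently, a finitely generated subgroup of $F$ is solvable if and only if its dimension growth is $O(\lambda^\kappa)$ for some $\kappa<2$. We also prove that $\mathbb Z\wr(\mathbb Z\wr\mathbb Z)$ has subexponential dimension growth, and that the dimension of $(\mathbb Z^n,\ell_1)$ at any fixed scale is at most polylogarithmic in $n$.

## 1. Introduction

An *$r$-path* in a metric space is a sequence of points with consecutive distances at most $r$. The *$r$-components* of a subset are its maximal subsets connected by $r$-paths. A map is *$r$-bounded* if the $r$-components of its fibres have uniformly bounded diameter.

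Let $\chi_X(\lambda)$ be the least number of colours in a $\lambda$-bounded colouring of $X$. Gromov's *dimension growth* of $X$ is the growth of $\chi_X(\lambda)-1$. Throughout, $\lambda$ is a positive integer, groups carry word metrics, and $\mathbb Z^n$ carries the $\ell_1$-metric. If $\Gamma'\le\Gamma$ are finitely generated, restricting colourings gives
$$\chi_{\Gamma'}(\lambda)\le\chi_\Gamma(C\lambda).\tag{1}$$

### Previous results

Dranishnikov [Dr] proved polynomial bounds, for an uncoloured variant of $\chi$, for wreath products such as $\mathbb Z\wr N$ with $N$ nilpotent. Ozawa [Oz] proved that subexponential dimension growth implies property A. The best results I know for the groups $B_k$, $F$ and $\mathbb Z\wr(\mathbb Z\wr\mathbb Z)$ are those of Dranishnikov and Sapir [DS], cited here in the corrected arXiv version.

* They proved $\chi_{B_k}(\lambda)=O(\lambda^k)$, with components of polynomial diameter. Hence solvable subgroups of $F$ have polynomial dimension growth, with a degree bound that increases without limit. Their Question 6.14 asks for the dimension growth of $B_k$.
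* They proved that $F$ and $\mathbb Z\wr(\mathbb Z\wr\mathbb Z)$ need exponentially many colours *if* component diameters are bounded by a suitable exponential function of $\lambda$. Their Question 1.8 asks whether a group with this property can have subexponential dimension growth.
* Their Question 3.9 asks, among other things, whether $\chi_{\mathbb Z^n}(2)$ equals the standard upper bound $n+1$, or at least grows like a power of $n$.

In August 2026, Grebík, Marks, Rozhoň and Shinko [GMRS, §1] recorded as open both Question 3.9 and the problem of whether $\mathbb Z\wr(\mathbb Z\wr\mathbb Z)$ has subexponential dimension growth.

### New results

**Theorem A.** Let $k\ge1$ and $\kappa_k=2-2^{1-k}$. There is $C=C(k)$ such that, for all large $\lambda$,
$$C^{-1}\left(\frac{\lambda}{\sqrt{\log\lambda}}\right)^{\kappa_k}\le\chi_{B_k}(\lambda)\le\lambda^{\kappa_k}e^{C\sqrt{\log\lambda}}.$$
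The upper bound is attained by colourings whose components have diameter at most $\lambda^C$.

**Theorem B.** Let $\Gamma$ be a finitely generated subgroup of $F$, or more generally of $\mathrm{PL}_+[0,1]$.

1. If $\Gamma$ is solvable of derived length $n\geq1$, then $\chi_\Gamma(\lambda)\le\lambda^{2-4^{1-n}+o(1)}$.
2. If $\Gamma$ is not solvable, then $\chi_\Gamma(\lambda)\ge\lambda^{2-o(1)}$.

Moreover, $\chi_F(\lambda)\ge C^{-1}\lambda^2/\log\lambda$ for large $\lambda$.

**Theorem C.** The following hold for large $\lambda$, with constants depending on the group.

1. $\chi_{\mathbb Z\wr(\mathbb Z\wr\mathbb Z)}(\lambda)\le\exp(C\sqrt{\lambda\log\lambda})$.
2. If $G$ is finitely generated and has finite Assouad–Nagata dimension, then $\chi_{\mathbb Z\wr G}(\lambda)\le\exp(C\sqrt\lambda)$.
3. $\chi_{\mathbb Z\wr\mathbb Z^r}(\lambda)=\lambda^{2+o(1)}$ for every $r\ge2$.

Part 1 solves the problem recorded in [GMRS]. Together with [DS, Corollary 4.8], it answers the first part of [DS, Question 1.8] affirmatively.

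**Theorem D.** There is an absolute constant $C$ such that, for $n\ge3$ and $\lambda\ge2$,
$$\chi_{\mathbb Z^n}(\lambda)\le C(3+\log_2n)^{2\lambda+1},\tag{2}$$
$$\min\{n,\ C^{-1}\lambda^2/\log\lambda\}\le\chi_{\mathbb Z^n}(\lambda)\le C\lambda^2e^{C\sqrt{\log n}}.\tag{3}$$

Thus the power lower bound in [DS, Question 3.9] fails at every fixed scale. In particular, the hypothesis proposed in [DS, Remark 5.7] as a route to exponential dimension growth of $F$ is false.

I do not determine the dimension growth of $F$, the exact rate for $\mathbb Z\wr(\mathbb Z\wr\mathbb Z)$, or whether $\chi_{\mathbb Z^n}(2)$ is bounded.

### Method

We view the coordinates of a point as particles walking around a finite tree, and search the tree for an empty leaf. The leaf found serves as a preliminary colour. We need only a few leaves to occur on each ball, so few of the comparisons in the search may be nearly tied.

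To arrange this, we subtract from the particle counts an approximation computed from a low-dimensional sketch. The difference varies very slowly. Since almost all the counts are integers, the sketch determines almost all the fractional parts of this difference. Random shifts then eliminate most ties, simultaneously at all points.

Several ingredients adapt known ideas:

* random orders for partitioning [CKR] and colour reduction [Li], in Lemma 1;
* nearly orthogonal random vectors [JL] and repeated isolation by hashing [KG], in Lemma 2;
* randomly shifted rounding [SZ], in Lemma 3.

The use of integrality was suggested by the discrepancy-based colourings of generalized Kneser graphs in [BCK].

## 2. Colour reduction and particles on a tree

**Lemma 1.** Let $f:X\to\Sigma$ be $2\rho$-bounded, where $|\Sigma|\le N$ and $N\ge3$. Suppose that $f$ takes at most $m$ values on every closed ball of radius $\rho$.

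(a) If $\rho\ge\lambda$, then $\chi_X(\lambda)\le Cm^2\log N$.

(b) If $\rho\ge\lambda(1+\log_2N)$, then $\chi_X(\lambda)\le Cm\log^2N$.

Here $C$ is absolute. Each monochromatic $\lambda$-component of the resulting colouring lies in the $\rho$-neighbourhood of a $2\rho$-component of a fibre of $f$.

*Proof.* Put $S_r(x)=f(B(x,r))$. In case (a), set $r(x)=0$. In case (b), choose $r=r(x)\in\{0,\lambda,\dots,\lfloor\log_2N\rfloor\lambda\}$ with $|S_{r+\lambda}(x)|\le2|S_r(x)|$. This is possible because $|\Sigma|\le N$. In both cases $r(x)+\lambda\le\rho$.

Call a linear order on $\Sigma$ *good for $x$* if the least element of $S_{r(x)+\lambda}(x)$ belongs to $S_{r(x)}(x)$. A random order is good with probability at least $1/m$ in case (a), and at least $1/2$ in case (b). There are at most $(N+1)^{2m}$ possible pairs of these sets. By the union bound, some family of $O(m^2\log N)$ orders in case (a), or $O(m\log N)$ orders in case (b), contains a good order for every $x$.

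Colour $x$ by $r(x)$ together with a good order from this family. Suppose that $x,x'$ have the same colour and are at distance at most $\lambda$. Then
$$\min S_r(x)=\min S_{r+\lambda}(x)\le\min S_r(x'),$$
and the reverse inequality holds by symmetry. So this minimum has a constant value $a$ on each monochromatic $\lambda$-component. For each point of the component, choose a point of $f^{-1}(a)$ within distance $r$. Since $2r+\lambda\le2\rho$, the chosen points lie in one $2\rho$-component of $f^{-1}(a)$. ∎

Let $T$ be the complete rooted $M$-ary tree of depth $D$, with $M\ge2$, ordered children and edges of length one. Let $V$ be its set of non-root vertices. Let $\gamma:\mathbb R\to T$ be the unit-speed depth-first tour, of period $2|V|$, with $\gamma(0)$ the root.

Fix positive integers $H,K$. For $w\in V$ and $t\in\mathbb Z$, consider the edge from $w$ to its parent. Define $\psi_w(t)$ to be $H$ times the length of the part of this edge lying on the geodesic from the root to $\gamma(t/K)$. Put $\psi_{\rm root}=H$. These *walk functions* have the following properties.

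* **(W1)** For $w\in V$, the function $\psi_w$ takes values in $[0,H]$, vanishes at $0$, and is $H/K$-Lipschitz. For each $t$, at most one $\psi_w(t)$ is not an integer.
* **(W2)** $\sum_{w\text{ child of }v}\psi_w\le\psi_v$.
* **(W3)** Each $K$-component of $\{t:\psi_w(t)<H/2\}$ lies in an interval of $2K|V|$ integers.
* **(W4)** If $H=K$, all the values are integers, and $\sum_w|\psi_w(t+1)-\psi_w(t)|=1$.

Only (W3) needs comment. The function $\psi_w$ equals $H$ on a coset of $2K|V|\mathbb Z$, and is at least $H/2$ within distance $K/2$ of that coset. A $K$-path in the indicated set therefore cannot cross a point of the coset.

**Proof of (2).** Take $M=2$, $D=\lfloor\log_2n\rfloor+2$ and $H=K=2\lambda$. For $x\in\mathbb Z^n$ put
$$W_w(x)=\sum_{i=1}^n\psi_w(x_i).\tag{4}$$
At each internal vertex, let $x$ *prefer* the child with smaller $W_w(x)$, breaking ties to the left. Follow these preferences from the root to a leaf $f(x)$. By (W2),
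$$W_{f(x)}(x)\le nH2^{-D}<H/2.$$
Applying (W3) to each coordinate shows that $f$ is $2\lambda$-bounded.

If $\|x-x'\|_1\le\lambda$, then (W4) shows that the preferences of $x$ and $x'$ differ at no more than $\lambda$ vertices. Given $x$, the leaf $f(x')$ is determined by the set of depths at which its path disobeys the preference of $x$. Hence $f$ takes at most $(D+1)^\lambda$ values on $B(x,\lambda)$. Apply Lemma 1(a) with $\rho=\lambda$ and $N=2^D$. ∎

## 3. Sketching sparse vectors

Let $V$ be a finite set with $|V|\ge3$. Let $\mathcal S_q$ be the set of nonnegative vectors in $\mathbb R^V$ with at most $q$ nonzero coordinates.

**Lemma 2.** For every integer $q\ge1$ and every $0<\varepsilon\le1$, there are

* an integer $s\le Cq\varepsilon^{-2}\log^7|V|$, with $C$ absolute,
* a map $E:\mathcal S_q\to\mathbb R^s$ with $E(0)=0$, and
* a linear map $U:\mathbb R^s\to\mathbb R^V$ with matrix entries in $\{0,\pm1\}$,

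such that $a\mapsto a-UE(a)$ is $\varepsilon$-Lipschitz on $\mathcal S_q$ in the supremum norm.

*Proof.* Put $N=|V|$ and $Q=256q$. A map $h:V\to\{1,\dots,Q\}$ *isolates* $v$ in $S$ if $v$ is the only element of $S$ in its fibre.

Fix $S$ with $1\le|S|=t\le q$, and expose the values of a random $h$ on $S$ one at a time. Each value repeats an earlier one with conditional probability at most $1/256$. The probability of at least $t/4$ repeats is thus at most $2^t256^{-t/4}=2^{-t}$. If there are fewer repeats, more than half of $S$ is isolated.

Take $\lceil2\log_2N\rceil$ independent maps. Since $\sum_{t\ge1}N^tN^{-2t}<1$, they can be chosen so that, for every nonempty $S$ of size at most $q$, one of them isolates more than half of $S$. Repeat this list $\lfloor\log_2N\rfloor+1$ times, obtaining $h_1,\dots,h_r$ with $r=O(\log^2N)$.

For $a\in\mathcal S_q$, set $a^0=a$ and
$$a^j_v=\min\Bigl(a^{j-1}_v,\ \max\{a^{j-1}_w:w\ne v,\ h_j(w)=h_j(v)\}\Bigr),$$
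where $\max\emptyset=0$. In each fibre of $h_j$, this operation lowers the largest entry to the second largest. It is $1$-Lipschitz in the supremum norm, does not enlarge the support, and sets isolated entries to zero. Each pass through the list therefore at least halves the support, so $a^r=0$.

Put $e^j(a)=a^{j-1}-a^j$. Then $a=\sum_je^j(a)$, each $e^j$ is $2$-Lipschitz, and $e^j(a)$ has at most one nonzero entry in each fibre of $h_j$.

Let $\delta=\varepsilon/(4r)$ and $s_0=\lceil5\delta^{-2}\log N\rceil$. By Hoeffding's inequality and the union bound, there are vectors $u_v\in\{\pm1\}^{s_0}$ with $|\langle u_v,u_w\rangle|\le\delta s_0$ for all $v\ne w$. Take $s=rQs_0$. Write $y\in\mathbb R^s$ as a family of vectors $y_{j,i}\in\mathbb R^{s_0}$, with $j\le r$ and $i\le Q$. Define
$$E(a)_{j,i}=\frac1{s_0}\sum_{h_j(w)=i}e^j_w(a)u_w,\qquad (Uy)_v=\sum_{j=1}^r\langle u_v,y_{j,h_j(v)}\rangle.$$
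Then
$$(UE(a)-a)_v=\sum_{j=1}^r\ \sum_{\substack{w\ne v\\h_j(w)=h_j(v)}}e^j_w(a)\frac{\langle u_v,u_w\rangle}{s_0}.$$
Subtract the same expression for $b\in\mathcal S_q$. For each $j$, at most two indices $w$ contribute, each by at most $2\delta\|a-b\|_\infty$. The total is at most $\varepsilon\|a-b\|_\infty$. ∎

## 4. A search with few ties

Let $T,M,D,V$ be as in Section 2. From now on,
$$p=\frac1{300M^2}.$$
A *rooted subtree* is a set of vertices that contains the root and is closed under taking parents. Given $R:X\to\mathbb Z^V$ and a radius $\rho$, call $w$ *unstable at $x$* if $R_w$ is not constant on $B(x,\rho)$.

**Lemma 3 (rounding).** Let $s,J$ be positive integers. Let $c:X\to\mathbb R^V$ and $y:X\to\mathbb R^s$ be maps, and let $U$ be a $V\times s$ matrix with entries in $\{0,\pm1\}$. Suppose that, whenever $\operatorname{dist}(x,x')\le\rho$:

* **(R1)** $c(x)$ has at most $s$ non-integer coordinates;
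* **(R2)** $\|c(x)-c(x')\|_\infty\le pJ$;
* **(R3)** $\|(c-Uy)(x)-(c-Uy)(x')\|_\infty\le p$.

Then there are a map $R:X\to\mathbb Z^V$ with $\|R-c\|_\infty\le J$ and a number $a\le Cs\log(sJM)$, with $C$ absolute, having the following property. For every $x$ and every rooted subtree $S$, at most $|S|+a$ children of vertices of $S$ are unstable at $x$.

*Proof.* Choose independent uniform numbers $h_w\in[0,J)$. Put
$$z_w(x)=(Uy(x))_w+h_w,\qquad R_w(x)=\bigl\lceil c_w(x)-(z_w(x)\bmod J)\bigr\rceil,$$
with residues taken in $[0,J)$. Clearly $|R_w-c_w|\le J$.

Choose $\hat y(x)\in(p/s)\mathbb Z^s$ within supremum distance $p/s$ of $y(x)$. Put $\hat z_w=(U\hat y(x))_w+h_w$, so that $|\hat z_w-z_w(x)|\le p$. Call the class of $\hat y(x)$ modulo $J\mathbb Z^s$ the *type* of $x$. There are at most $(sJ/p)^s$ types. Since $U$ is integral, the type and $h_w$ determine $\hat z_w$ modulo $J$.

Call $w$ *marked* for this type if $\hat z_w$ is within $3pJ$ of $J\mathbb Z$ or within $2p$ of $\mathbb Z$. For a fixed type, vertices are marked independently, each with probability at most $10p$.

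Suppose that $w$ is unmarked for the type of $x$ and that $c_w(x)\in\mathbb Z$. We claim that $w$ is not unstable at $x$. For $x'\in B(x,\rho)$, conditions (R2) and (R3) give
$$|z_w(x')-\hat z_w|\le pJ+2p\le3pJ.$$
Thus all these numbers $z_w(x')$ lie in a single interval $[iJ,(i+1)J)$. By (R3), the number
$$c_w(x')-(z_w(x')\bmod J)=c_w(x')-z_w(x')+iJ$$
is within $2p$ of $c_w(x)-\hat z_w+iJ$. The latter is more than $2p$ away from $\mathbb Z$. So the ceiling does not depend on $x'$, proving the claim.

It remains to count marked vertices. Breadth-first search encodes a rooted subtree with $t$ vertices by a binary string of length $Mt$ with $t-1$ ones. Hence there are at most $(eM)^t$ such subtrees. Put $b=\lceil s\log(sJ/p)\rceil$. For a fixed type and a fixed subtree of size $t$, the probability that at least $t+b$ children of its vertices are marked is at most
$$\binom{Mt}{t+b}(10p)^{t+b}\le\left(\frac e{30M}\right)^{t+b}.$$
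The sum over all types and subtrees is at most
$$(sJ/p)^se^{-b}\sum_{t\ge1}(e^2/30)^t<1.$$
Fix shifts $h_w$ for which none of these events occurs. By the claim and (R1), we may take $a=b+s$. ∎

A *search* based on $R$ sends every point of $X$ from the root to a leaf, in the following way. Let $X_v$ be the set of points that reach the internal vertex $v$, with $X_{\rm root}=X$. For each $2\rho$-component $P$ of $X_v$, choose real thresholds $\tau_w(P)$ for the children $w$ of $v$. Send $x\in P$ to the first child satisfying $R_w(x)\le\tau_w(P)$. The thresholds must be chosen so that such a child always exists.

**Lemma 4.** For $R$ as in Lemma 3, any search reaches at most $3^D(a+1)$ leaves from any ball of radius $\rho$.

*Proof.* Fix $B=B(x,\rho)$. Let $S_j$ be the rooted subtree of vertices of depth at most $j$ reached from $B$. All points of $B\cap X_v$ lie in one $2\rho$-component of $X_v$, so they use the same thresholds.

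Suppose that two children $w<w'$ of $v$ are both reached from $B$. Then the test at $w$ succeeds at one point of $B$ and fails at another, so $w$ is unstable at $x$. Hence all but at most one of the reached children of each vertex are unstable. Lemma 3 gives
$$|S_{j+1}|\le|S_j|+|S_j|+(|S_j|+a).$$
The result follows from $|S_0|=1$. ∎

The next lemma supplies the thresholds.

**Lemma 5 (descent).** Suppose a search has been defined down to a vertex $v_0$, and let $P$ be a $2\rho$-component of $X_{v_0}$. Consider the next $\ell$ levels below $v_0$, where $M^\ell\ge8n$. Suppose there are functions $W_v:P\to[0,\infty)$ and constants $O_w$ such that, on these levels,
$$W_{v_0}\le nH,\qquad\sum_{w\text{ child of }v}W_w\le W_v,\qquad |R_w-O_w-W_w|\le H/16\quad(w\ne v_0).$$
Then the search can be continued so that each $x\in P$ reaches a vertex $w$, lying $\ell$ levels below $v_0$, with $W_w(x)<H/2$.

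*Proof.* Put $b_0=nH$ and $b_{t+1}=b_t/M+H/8$. For $w$ lying $t+1$ levels below $v_0$, use the threshold $O_w+b_t/M+H/16$ for all points of $P$. This is allowed, because each $2\rho$-component of a subset of $X_{v_0}$ lies in one $2\rho$-component of $X_{v_0}$.

Suppose $x$ reaches $v$ after $t$ steps and $W_v(x)\le b_t$. Some child has $W_w(x)\le b_t/M$, and this child passes its test. Every child that passes has $W_w(x)\le b_{t+1}$. Finally,
$$b_\ell\le nHM^{-\ell}+H/4<H/2.\qquad∎$$

## 5. Upper bounds for lattices and for $\mathbb Z\wr G$

We first recall the standard colouring of $\mathbb Z^n$ with $n+1$ colours. Give $x$ a colour $j\in\{0,\dots,n\}$ such that no coordinate of $x$ lies in $[j\lambda,(j+1)\lambda)$ modulo $(n+1)\lambda$. Each coordinate excludes just one colour, so this is possible. Each monochromatic $\lambda$-component has at most $(n\lambda)^n$ points.

**Proof of the upper bound in (3).** By the standard colouring, we may assume $\lambda\le n$. Let $M=\lceil e^{\sqrt{\log n}}\rceil$, and let $D$ be least with $M^D\ge8n$. Then $D=O(\sqrt{\log n})$ and $\log|V|=O(\log n)$. Put
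$$\rho=\lambda\lceil1+\log_2|V|\rceil,\qquad J=\rho/p,\qquad H=K=16J.$$
Let $c=(W_w)_{w\in V}$, with $W_w$ as in (4). By (W4), $c$ is integer-valued and $1$-Lipschitz from $\ell_1$ to $\ell_1$. This gives (R1) and (R2).

Apply Lemma 2 with $q=1$ and $\varepsilon=p/\rho$. Put $y(x)=\sum_wE(c_w(x)\mathbf e_w)$, where the $\mathbf e_w$ are the standard basis vectors. Between points at distance at most $\rho$, the vector $c-Uy$ changes in supremum norm by at most
$$\varepsilon\sum_w|c_w(x)-c_w(x')|\le p.$$
So (R3) holds, with $s\le\lambda^2e^{O(\sqrt{\log n})}$.

Take $R$ from Lemma 3, and apply Lemma 5 at the root with $O_w=0$. The resulting leaf $f(x)$ satisfies $W_{f(x)}(x)<H/2$. Since $K\ge2\rho$, property (W3) shows that $f$ is $2\rho$-bounded. By Lemma 4, $f$ takes at most
$$3^D\cdot O(s\log(sJM))\le\lambda^2e^{O(\sqrt{\log n})}$$
values on each ball of radius $\rho$. Lemma 1(b) finishes the proof. ∎

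An element of $\mathbb Z\wr G$ is a pair $(x,g)$, where $x:G\to\mathbb Z$ has finite support and $g\in G$ is the *cursor*. A generator either moves the cursor to a neighbour or changes $x(g)$ by $\pm1$.

**Lemma 6.** Suppose $G$ has a colouring with $m$ colours in which the $\lambda$-neighbourhood of each monochromatic $\lambda$-component has at most $n$ points. Then
$$\chi_{\mathbb Z\wr G}(\lambda)\le m\,\chi_{\mathbb Z^n}(\lambda).$$

*Proof.* For each such component $P$, let $P^+$ be its $\lambda$-neighbourhood, and identify $\mathbb Z^{P^+}$ with a coordinate subgroup of $\mathbb Z^n$. Fix a $\lambda$-bounded colouring of $\mathbb Z^n$. For $g\in P$, colour $(x,g)$ by the colour of $g$ and the colour of $x|_{P^+}$.

Along a monochromatic $\lambda$-path, the cursor stays in one $P$. The function $x$ is unchanged outside $P^+$, and $x|_{P^+}$ follows a monochromatic $\lambda$-path in $\mathbb Z^n$. Thus each component has at most $n$ times as many points as the largest component in $\mathbb Z^n$. This also bounds its diameter. ∎

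**Upper bounds in Theorem C.** Colour $\mathbb Z$ with two colours, alternating on intervals of $\lambda$ integers. Apply the construction of Lemma 6 with the standard colouring of $\mathbb Z^{3\lambda}$. It colours $\mathbb Z\wr\mathbb Z$ with $6\lambda+2$ colours, and each component has at most $3\lambda(3\lambda^2)^{3\lambda}$ points. The $\lambda$-neighbourhoods of these components therefore have size $\exp(O(\lambda\log\lambda))$.

A second application of Lemma 6, now using (3), gives
$$\chi_{\mathbb Z\wr(\mathbb Z\wr\mathbb Z)}(\lambda)\le O(\lambda^3)\exp\bigl(O(\sqrt{\lambda\log\lambda})\bigr).$$
This proves part 1.

Finite Assouad–Nagata dimension means that $G$ has colourings with a bounded number of colours whose $\lambda$-components have diameter $O(\lambda)$. Lemma 6 then applies with $m=O(1)$ and $n=e^{O(\lambda)}$, and (3) gives part 2. For $G=\mathbb Z^r$ it applies with $m=r+1$ and $n=O(\lambda^r)$, giving the upper bound in part 3. ∎

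## 6. The upper bound for $B_k$

Fix $k\ge1$. In this section constants may depend on $k$, and $\lambda$ is large.

### 6.1. Coordinates

An element of $B_k$ consists of an integer cursor and a finitely supported family of elements of $B_{k-1}$ indexed by $\mathbb Z$. Iterating this description identifies $B_k$ with the set of finitely supported functions
$$x:\Omega\to\mathbb Z,$$
where $\Omega$ is the set of words of length at most $k$ over the alphabet $\mathbb Z$. We call $x(\alpha)$ the *label* of $\alpha$. The *height* of $\alpha$ is $\operatorname{ht}\alpha=k-|\alpha|$.

The *active* words of $x$ are defined recursively. The empty word is active. If $\alpha$ is active and has positive height, then the word $\alpha i$ with $i=x(\alpha)$ is active. So there is one active word of each height. For the standard generators, an edge of the Cayley graph changes the label of one active word by $\pm1$.

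### 6.2. Parameters

Put
$$M=\lceil e^{\sqrt{\log\lambda}}\rceil,\qquad\rho=\lambda\lceil\log\lambda\rceil^2,\qquad J=8k\rho/p,$$
$$\Lambda=\lceil\lambda^{2^{1-k}}\rceil,\qquad A_j=\Lambda^{2^{j-1}}\quad(1\le j\le k).$$
Then $A_k=O(\lambda)$, so every $A_j\le\rho$. Also
$$A_1\cdots A_j=A_j^2/\Lambda.\tag{5}$$

The search has stages $j=k,k-1,\dots,0$. Stage $j$ will confine the labels of height $j$. Starting from $n_k=1$, define successively:

* $D_j$, the least integer with $M^{D_j}\ge8n_j$;
* $T_j$, the complete $M$-ary tree of depth $D_k+\dots+D_j$, with $|T_j|$ vertices;
* $H_j=16(J+5n_j)$, $\ K_j=2\rho H_j/p$, and $L_j=2K_j|T_j|+4\rho$;
* $n_{j-1}=n_j(L_j+1)$, if $j\ge1$.

Let $T=T_0$, with depth $D$ and non-root vertex set $V$. Regard each $T_j$ as a truncation of $T$. Let $V_j$ consist of the last $D_j$ levels of $T_j$. The sets $V_j$ partition $V$.

Since $M^{D_j}\le8Mn_j$, induction shows that $n_j,H_j,K_j,L_j$ and $|T_j|$ are all at most $\lambda^{O(1)}$. Consequently
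$$\log|V|=O(\log\lambda),\qquad D=O(\sqrt{\log\lambda}),\qquad\rho\ge\lambda(1+\log_2|V|).\tag{6}$$

Define $\psi^j:\mathbb Z\to\mathbb R^V$ as follows. Its coordinates in $V_j$ are the walk functions of $T_j$ with parameters $H_j,K_j$. Its other coordinates are zero. By (W1), $\psi^j(0)=0$, the map $\psi^j$ is $p/(2\rho)$-Lipschitz in the supremum norm, and each of its values has at most one non-integer coordinate.

### 6.3. An almost integral particle count

A *block at $\alpha$*, where $\operatorname{ht}\alpha=j\ge1$, is a pair $\beta=(\alpha,I)$ with $I=[tA_j,(t+1)A_j)\cap\mathbb Z$ for some $t\in\mathbb Z$. Its *height* is $j$. Its *content* is the set of words having a prefix $\alpha i$ with $i\in I$. Put
$$\theta_\beta(x)=\min\left\{1,\ \max\left\{0,\ 2-\frac{\operatorname{dist}(x(\alpha),I)}{A_j}\right\}\right\}.$$
For each $x$ and $\alpha$, at most five blocks at $\alpha$ have $\theta_\beta(x)>0$.

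Define vectors $c_\alpha(x),S_\beta(x),\Phi_\beta(x)\in\mathbb R^V$ by induction on height:
$$S_\beta=\sum_{i\in I}c_{\alpha i},\qquad\Phi_\beta=(1-\theta_\beta)\{S_\beta\},\qquad c_\alpha=\psi^{\operatorname{ht}\alpha}(x(\alpha))+\sum_{\beta\text{ at }\alpha}(S_\beta-\Phi_\beta).$$
Here braces denote the coordinatewise fractional part, and the last sum is empty at height zero. For each $x$, only finitely many of these vectors are nonzero. Each $\Phi_\beta$ lies in $[0,1]^V$, and $S_\beta$ depends only on the labels in the content of $\beta$.

Put $c=c_\emptyset$. Expanding the recursion gives
$$c(x)=\sum_\alpha\psi^{\operatorname{ht}\alpha}(x(\alpha))-\sum_\beta\Phi_\beta(x).\tag{7}$$

**Lemma 7.** For $1\le j\le k$, put $q_j=6^jA_j^2/\Lambda$.

(a) The vector $c(x)$ has at most $q_k$ non-integer coordinates. For each block $\beta$ of height $j$, we have $\Phi_\beta(x)\in\mathcal S_{q_j}$.

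(b) If $\operatorname{dist}(x,x')\le\rho$, then
$$\sum_{\operatorname{ht}\beta=j}\|\Phi_\beta(x)-\Phi_\beta(x')\|_\infty\le7\rho/A_j.$$

*Proof.* (a) Let $\nu_j$ be the largest possible number of non-integer coordinates of a vector $c_\alpha(x)$ with $\operatorname{ht}\alpha=j$. Then $\nu_0\le1$. For a block of height $j$, the vector $\{S_\beta\}$ has at most $A_j\nu_{j-1}$ nonzero coordinates. Since
$$S_\beta-\Phi_\beta=\lfloor S_\beta\rfloor+\theta_\beta\{S_\beta\},$$
we get $\nu_j\le1+5A_j\nu_{j-1}$. Thus $\nu_j\le6^jA_1\cdots A_j$, and (5) gives both assertions.

(b) Fix a geodesic from $x$ to $x'$. Let $\rho_\alpha$ be the number of its edges that change the label of $\alpha$. Then $\sum_\alpha\rho_\alpha\le\rho$. It suffices to show that the blocks at a word $\alpha$ of height $j$ contribute at most $7\rho_\alpha/A_j$.

Along the geodesic, the label of $\alpha$ ranges over an interval $Y$ of diameter at most $\rho_\alpha$. A label in the content of $(\alpha,I)$ can change only while the label of $\alpha$ belongs to $I$. So $S_\beta$ is unchanged if $I\cap Y=\emptyset$. If $\operatorname{dist}(I,Y)\ge2A_j$, then also $\theta_\beta=0$ throughout, and the block contributes nothing. At most $\rho_\alpha/A_j+6$ blocks remain.

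If $\rho_\alpha\ge A_j$, each remaining block contributes at most $1$, which gives the required bound.

If $\rho_\alpha<A_j$, at most seven blocks remain. A block whose interval meets $Y$ has $\theta_\beta=1$, and hence $\Phi_\beta=0$, at both endpoints. For every other block, $S_\beta$ is unchanged and $\theta_\beta$ changes by at most $\rho_\alpha/A_j$. The required bound again follows. ∎

For $1\le j\le k$, apply Lemma 2 with $q_j$ and $\varepsilon_j=pA_j/(14k\rho)$. This gives maps $E_j,U_j$ with sketch dimension
$$O(q_j\varepsilon_j^{-2}\log^7|V|)=O(\rho^2p^{-2}\Lambda^{-1}\log^7\lambda).$$
Define
$$y(x)=\Bigl(\sum_{\operatorname{ht}\beta=j}E_j(\Phi_\beta(x))\Bigr)_{j=1}^k,\qquad U(y_1,\dots,y_k)=-\sum_jU_jy_j.$$
Add zero coordinates if necessary, so that the total dimension $s$ is at least $q_k$. Since $\lambda^2/\Lambda\le\lambda^{\kappa_k}$, we have
$$s\le\lambda^{\kappa_k}e^{O(\sqrt{\log\lambda})}.\tag{8}$$

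We check the hypotheses of Lemma 3. Condition (R1) is Lemma 7(a). Between points at distance at most $\rho$, the first sum in (7) changes by at most $p/2$ in supremum norm. By Lemma 7(b), $c$ changes by at most $p/2+7k\rho\le pJ$. This is (R2). Finally,
$$c-Uy=\sum_\alpha\psi^{\operatorname{ht}\alpha}(x(\alpha))-\sum_{j=1}^k\ \sum_{\operatorname{ht}\beta=j}\bigl(\Phi_\beta-U_jE_j(\Phi_\beta)\bigr)$$
changes by at most $p/2+\sum_j7\rho\varepsilon_j/A_j=p$. This is (R3).

Fix the map $R:B_k\to\mathbb Z^V$ given by Lemma 3.

### 6.4. The search

Write $P^+$ for the $2\rho$-neighbourhood of $P\subset B_k$. We construct the search so that the following holds at the start of stage $j$.

> **$(\ast_j)$** Let $v$ have depth $\sum_{i>j}D_i$, and let $P$ be a $2\rho$-component of $X_v$. There is a prefix-closed set $\Omega_P$ of at most $n_j$ words, all of height at least $j$, which contains every word of height at least $j$ that is active at some point of $P^+$.

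For $j=k$, take $\Omega_P=\{\emptyset\}$.

Assume $(\ast_j)$, and fix $v$ and $P$. Any two points of $P$ are joined by an edge path in $P^+$, and only active labels change along edges. Hence:
$$\text{the labels of words of height at least $j$ outside $\Omega_P$ are constant on $P$.}\tag{9}$$
For $w\in V_j$ below $v$, put
$$W_w(x)=\sum_{\alpha\in\Omega_P,\ \operatorname{ht}\alpha=j}\psi^j_w(x(\alpha)).$$

**Claim.** There is a constant $O_w$ such that $|c_w-O_w-W_w|\le5n_j$ on $P$.

*Proof.* Among the maps $\psi^i$, only $\psi^j$ has a nonzero $w$-coordinate. By (9), the $w$-coordinate of the first sum in (7) differs from $W_w$ by a constant on $P$.

All operations in the recursion are coordinatewise. Therefore $(\Phi_\beta)_w=0$ if $\operatorname{ht}\beta\le j$. For a higher block, $(S_\beta)_w$ depends only on the labels of height at least $j$ in its content.

Call a block $\beta=(\alpha,I)$ of height $h>j$ *exceptional* if $\operatorname{dist}(i,I)<2A_h$ for some $\alpha i\in\Omega_P$. There are at most $5n_j$ exceptional blocks, and each has $0\le(\Phi_\beta)_w\le1$. It remains to show that $(\Phi_\beta)_w$ is constant on $P$ for every other block of height greater than $j$.

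The content of such a block is disjoint from $\Omega_P$, because $\Omega_P$ is prefix-closed. So $(S_\beta)_w$ is constant on $P$ by (9). If the label of $\alpha$ is constant on $P$, then so is $\theta_\beta$, and we are done.

Otherwise, take any $x\in P$. Join it by an edge path in $P^+$ to a point of $P$ with a different label at $\alpha$. Just before this label first changes, $\alpha$ is active. At that moment $\alpha i$ is also active, where $i=x(\alpha)$. Hence $\alpha i\in\Omega_P$. Since the block is not exceptional, $\theta_\beta(x)=0$. Thus $\theta_\beta$ vanishes on $P$, and the claim follows. ∎

The claim gives
$$|R_w-O_w-W_w|\le J+5n_j=H_j/16\quad\text{on }P.$$
Put $W_v=n_jH_j$. By (W2), Lemma 5 applies with $n=n_j$, $H=H_j$ and $\ell=D_j$. Doing this for every $v$ and $P$ defines stage $j$.

Let $v'$ be a vertex below $v$ at the end of this stage. Let $P'\subset P$ be a $2\rho$-component of $X_{v'}$. For each $\alpha\in\Omega_P$ of height $j$, we have
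$$\psi^j_{v'}(x(\alpha))\le W_{v'}(x)<H_j/2\qquad(x\in P').$$
The function $x\mapsto x(\alpha)$ is $1$-Lipschitz, and $K_j\ge2\rho$. By (W3), its values on $P'$ lie in an interval of $2K_j|T_j|$ integers. Its values on $(P')^+$ therefore lie in an interval $Y_\alpha$ of $L_j$ integers.

If $j\ge1$, put
$$\Omega_{P'}=\Omega_P\cup\{\alpha i:\alpha\in\Omega_P,\ \operatorname{ht}\alpha=j,\ i\in Y_\alpha\}.$$
This set is prefix-closed and has at most $n_{j-1}$ elements. At any point of $(P')^+\subset P^+$, the active word of height $j$ is some $\alpha\in\Omega_P$, and its label lies in $Y_\alpha$. So the active word of height $j-1$ lies in $\Omega_{P'}$. This proves $(\ast_{j-1})$.

### 6.5. Conclusion

Let $f(x)$ be the leaf reached after stage $0$, and consider a $2\rho$-component of a fibre of $f$. By the construction and (9), there is a prefix-closed set $\Omega'$ of at most $n_0$ words such that, on this component:

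* all labels outside $\Omega'$ are constant;
* the label of each $\alpha\in\Omega'$ lies in an interval $Y_\alpha$ of at most $L=\max_jL_j$ integers;
* $\alpha i\in\Omega'$ implies $i\in Y_\alpha$.

We can pass between any two points of the component by correcting the labels in $\Omega'$ one at a time. To correct one label, make its word active by adjusting the labels of its proper prefixes, change the label, and then restore the prefixes in reverse order. This takes at most $(2k+1)L$ steps. The component therefore has diameter at most $(2k+1)Ln_0=\lambda^{O(1)}$.

By Lemma 4, (6) and (8), the map $f$ takes at most $\lambda^{\kappa_k}e^{O(\sqrt{\log\lambda})}$ values on each ball of radius $\rho$. Lemma 1(b) now gives the upper bound in Theorem A, including the bound on diameters. ∎

## 7. Lower bounds

We combine standard concentration of measure with the Lebesgue covering theorem: every cover of $\mathbb R^n$ by uniformly bounded open sets has a point lying in at least $n+1$ of the sets.

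Call a metric $\delta$ on $\mathbb Z^n$ *$\sigma$-concentrated* if the following holds. For every cube $z+\{0,1\}^n$, every product probability measure on it, and every real function $g$ on it that is $1$-Lipschitz for $\delta$,
$$\mathbb E\,e^{t(g-\mathbb Eg)}\le e^{\sigma^2t^2/2}\qquad(t\in\mathbb R).$$
By Hoeffding's lemma, the usual metric on $\mathbb Z$ is $1$-concentrated. Multiplying a metric by a constant multiplies $\sigma$ by the same constant.

**Lemma 8.** If $\delta$ is $\sigma$-concentrated on $\mathbb Z^n$ and $b\geq0$, then the metric
$$\delta'(x,x')=\sum_{i=1}^a\delta(x_i,x_i')+b\,\mathbf 1_{x\ne x'}\tag{10}$$
on $(\mathbb Z^n)^a$ is $(\sigma\sqrt a+b)$-concentrated.

*Proof.* Let $\bar\delta$ be the metric (10) with $b=0$. A partial average of a $1$-Lipschitz function for $\bar\delta$ is $1$-Lipschitz in each remaining factor. Integrating one factor at a time shows that $\bar\delta$ is $\bar\sigma$-concentrated, where $\bar\sigma=\sigma\sqrt a$.

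Now let $b>0$, and let $g$ be $1$-Lipschitz for $\delta'$ on a cube. Put $g_0(x)=\min_{x'}(g(x')+\bar\delta(x,x'))$, with the minimum taken over that cube. Then $g_0$ is $1$-Lipschitz for $\bar\delta$, and $0\le g-g_0\le b$. So $g_0$ satisfies the exponential bound with parameter $\bar\sigma$. By Hoeffding's lemma, $g-g_0$ satisfies it with parameter $b$. Hölder's inequality with exponents $(\bar\sigma+b)/\bar\sigma$ and $(\bar\sigma+b)/b$ gives the bound for $g$ with parameter $\bar\sigma+b$. ∎

**Lemma 9.** Let $\Gamma$ be finitely generated. Let $\phi:\mathbb Z^n\to\Gamma$ be an injective homomorphism that is $1$-Lipschitz for a $\sigma$-concentrated metric $\delta$. If $\lambda\ge9\sigma\sqrt{\log(8n)}$, then $\chi_\Gamma(\lambda)\ge n+1$.

*Proof.* For $u\in\mathbb R^n$, round each coordinate independently to an adjacent integer, preserving its mean. Let $\mu_u$ be the resulting product measure. For each $S\subset\mathbb Z^n$, the function $u\mapsto\mu_u(S)$ is continuous.

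Put $r=2\sigma\sqrt{2\log(8n)}$, so that $3r\le\lambda$. Any two sets $S,S'$ of $\mu_u$-measure at least $1/(8n)$ contain points at $\delta$-distance at most $r$. To see this, intersect them with the supporting cube and put $g=\delta(\cdot,S)$. The lower and upper Chernoff bounds give $\mathbb Eg\le r/2$ and $\delta(S,S')-\mathbb Eg\le r/2$, respectively.

Suppose $\Gamma$ has a $\lambda$-bounded colouring with $n$ colours. Call the preimages under $\phi$ of its monochromatic $\lambda$-components *pieces*. They have uniformly bounded Euclidean diameter, because $\phi$ is an injective homomorphism and balls in $\Gamma$ are finite. Points in distinct pieces of one colour are more than $3r$ apart in $\delta$.

For a piece $P$, let $P^r$ be its closed $r$-neighbourhood in $\delta$, and put
$$Z_P=\{u\in\mathbb R^n:\mu_u(P^r)>1/2\}.$$
These sets are open and uniformly bounded. Those of any one colour are pairwise disjoint.

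They also cover $\mathbb R^n$. Indeed, given $u$, some colour class has $\mu_u$-measure at least $1/n$. By the concentration estimate above, its $r$-neighbourhood has measure greater than $7/8$. This neighbourhood is a union of sets $P^r$ that are more than $r$ apart. If each had measure at most $1/2$, we could divide them greedily into two groups, each of measure at least $1/8$. This would contradict the same estimate. So $u$ belongs to some $Z_P$.

We have obtained a uniformly bounded open cover of $\mathbb R^n$ of multiplicity at most $n$, contradicting the Lebesgue covering theorem. ∎

**Lower bound in Theorem D.** By Lemma 8, the $\ell_1$-metric on $\mathbb Z^m$ is $\sqrt m$-concentrated. Apply Lemma 9 to a coordinate subgroup of rank $m=\min\{n,\lfloor C^{-1}\lambda^2/\log\lambda\rfloor\}$, with $C$ large. If $m=0$, there is nothing to prove. ∎

**Lower bound in Theorem A.** Let $\Lambda\ge2$ be an integer, and put $A_j=\Lambda^{2^{j-1}}$. Start with $\mathbb Z=B_0$. Given a free abelian subgroup of $B_{j-1}$, put $A_j$ copies of it at positions $0,\dots,A_j-1$ in the base group of $B_j$.

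The cursor can visit these positions and return in at most $2A_j$ steps. By induction, the resulting embedding is therefore $1$-Lipschitz for the metric obtained by iterating (10) with $a=A_j$ and $b=2A_j$. Lemma 8 gives concentration parameters
$$\sigma_0=1,\qquad\sigma_j=\sqrt{A_j}\,\sigma_{j-1}+2A_j.$$
Since $\sqrt{A_j}=A_{j-1}$ for $j\ge2$, induction gives $\sigma_j\le(2j+1)A_j$ for $j\geq1$.

The rank of the subgroup of $B_k$ is $A_1\cdots A_k=A_k^{\kappa_k}$. Choose $\Lambda$ so that $A_k$ is comparable to a sufficiently small multiple of $\lambda/\sqrt{\log\lambda}$, and apply Lemma 9. ∎

**Lower bound in Theorem C(3).** In $\mathbb Z\wr\mathbb Z^2$, consider the configurations supported on a square of side $2^j$, with the cursor at its lower left corner. A tour of the lower left corners of its four quarters has length $2^{j+1}$. So we may iterate (10) with $a=4$ and $b=2^{j+1}$. This gives rank $4^j$ and $\sigma_j=(2j+1)2^j$. Lemma 9 yields
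$$\chi_{\mathbb Z\wr\mathbb Z^2}(\lambda)\ge C^{-1}\lambda^2/\log^3\lambda.$$
By (1), the same bound holds for $\mathbb Z\wr G$ whenever $G$ contains $\mathbb Z^2$. This includes $G=\mathbb Z^r$ for $r\ge2$, and also $G=\mathbb Z\wr\mathbb Z$. ∎

## 8. Proof of Theorem B

We use two theorems of Bleak. Put $G_0=1$ and $G_n=\bigoplus_{\mathbb Z}(G_{n-1}\wr\mathbb Z)$.

* Every solvable subgroup of $\mathrm{PL}_+[0,1]$ of derived length $n$ embeds in $G_n$ [B1, Lemma 1.3].
* Every non-solvable subgroup of $\mathrm{PL}_+[0,1]$ contains a copy of every solvable subgroup of $\mathrm{PL}_+[0,1]$, and in particular of every $B_k$ [B2].

The group $G_n$ is the base group of $(G_{n-1}\wr\mathbb Z)\wr\mathbb Z$. By induction, it embeds in $B_{2n-1}$. Since $\kappa_{2n-1}=2-4^{1-n}$, part 1 follows from (1) and the upper bound in Theorem A. Since $\kappa_k\to2$, part 2 follows from (1) and the lower bound in Theorem A.

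For the last assertion, let $N(g)$ be the number of carets in either tree of the reduced tree-pair diagram of $g\in F$. The word length of $g$ is at most a constant times $N(g)$ [BCS]. Let $g\oplus h$ act as a rescaled copy of $g$ on $[0,1/2]$ and of $h$ on $[1/2,1]$. With $x_0$ the first standard generator, we have
$$N(1)=0,\qquad N(x_0^t)\le2|t|,\qquad N(g\oplus h)\le N(g)+N(h)+1.$$
Define injective homomorphisms $\phi_j:\mathbb Z^{2^j}\to F$ by
$$\phi_0(t)=x_0^t,\qquad\phi_j(x,x')=\phi_{j-1}(x)\oplus\phi_{j-1}(x').$$
Let $\delta_j$ be obtained from twice the usual metric on $\mathbb Z$ by applying (10) $j$ times, with $a=2$ and $b=1$. By induction,
$$N(\phi_j(x)^{-1}\phi_j(x'))\le\delta_j(x,x').$$
So $\phi_j$ is $1$-Lipschitz for a fixed multiple of $\delta_j$. The concentration parameters satisfy $\sigma_j=\sqrt2\,\sigma_{j-1}+1$, and hence $\sigma_j=O(2^{j/2})$. Lemma 9 gives $\chi_F(\lambda)>2^j$ whenever $j\geq1$ and $\lambda\ge C\sqrt{j2^j}$. Taking the largest such $j$ proves $\chi_F(\lambda)\ge C^{-1}\lambda^2/\log\lambda$, after enlarging $C$. ∎

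## References

[BCK] J. Balogh, D. Cherkashin, S. Kiselev, *Coloring general Kneser graphs and hypergraphs via high-discrepancy hypergraphs*, European J. Combin. 79 (2019).

[B1] C. Bleak, *An algebraic classification of some solvable groups of homeomorphisms*, J. Algebra 319 (2008); arXiv:math/0602038.

[B2] C. Bleak, *A minimal non-solvable group of homeomorphisms*, Groups Geom. Dyn. 3 (2009); arXiv:math/0608182.

[BCS] J. Burillo, S. Cleary, M. Stein, *Metrics and embeddings of generalizations of Thompson's group F*, Trans. Amer. Math. Soc. 353 (2001).

[CKR] G. Călinescu, H. Karloff, Y. Rabani, *Approximation algorithms for the 0-extension problem*, SIAM J. Comput. 34 (2005).

[Dr] A. Dranishnikov, *Groups with a polynomial dimension growth*, Geom. Dedicata 119 (2006); arXiv:math/0405239.

[DS] A. Dranishnikov, M. Sapir, *On the dimension growth of groups*, arXiv:1008.3868v4 (2012); corrected and expanded version of J. Algebra 347 (2011).

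[GMRS] J. Grebík, A. S. Marks, V. Rozhoň, F. Shinko, *Borel dimension growth and hyperfiniteness*, arXiv:2608.22565 (2026).

[JL] W. B. Johnson, J. Lindenstrauss, *Extensions of Lipschitz mappings into a Hilbert space*, Contemp. Math. 26 (1984).

[KG] J. Komlós, A. G. Greenberg, *An asymptotically fast nonadaptive algorithm for conflict resolution in multiple-access channels*, IEEE Trans. Inform. Theory 31 (1985).

[Li] N. Linial, *Locality in distributed graph algorithms*, SIAM J. Comput. 21 (1992).

[Oz] N. Ozawa, *Metric spaces with subexponential asymptotic dimension growth*, Internat. J. Algebra Comput. 22 (2012).

[SZ] M. Saks, S. Zhou, *$\mathrm{BP_HSPACE}(S)\subseteq\mathrm{DSPACE}(S^{3/2})$*, J. Comput. System Sci. 58 (1999).
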